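# The mean Euler characteristic of a stationary random closed set, by mapping degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rataj expressed the mean Euler characteristic of a stationary random closed set of locally positive reach, seen through a compact window of positive reach, in terms of flag measures. His proof rests on the translative intersection formula, which is proved with rectifiable currents, and on a kernel found by computing integrals over Grassmannians. We give a short proof that assumes neither result. The Euler characteristic of an intersection is the Brouwer degree of one explicit Lipschitz map, and the Cauchy–Binet formula gives its Jacobian.

## 1. The theorem

Write $O_j=\mathcal H^j(S^j)$, $\omega_d=O_{d-1}/d$, $k^*=d-1-k$ and $Q=[0,1)^d$. Let $G(u,j)$ be the Grassmannian of $j$-dimensional subspaces of $u^\perp$, with invariant probability measure $dU$. For subspaces of equal dimension with orthonormal bases $(a_i)$, $(u_j)$, put $\langle A,U\rangle^2=\det(\langle a_i,u_j\rangle)^2$. For subspaces and unit vectors of total dimension $d$, a bracket such as $[A,u,B,v]$ is the absolute determinant formed from these vectors and orthonormal bases of these subspaces.

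Let $X\subset\mathbb R^d$ be closed and of locally positive reach, with normal cones $\operatorname{Nor}(X,x)$ and unit normal bundle $\operatorname{nor}X$. At $\mathcal H^{d-1}$-almost every $(x,u)\in\operatorname{nor}X$ there are principal curvatures $\kappa_i\in(-\infty,\infty]$ and principal directions $b_i$, $1\le i\le d-1$. Put
$$K_I=\frac{\prod_{i\in I}\kappa_i}{\prod_{i=1}^{d-1}\sqrt{1+\kappa_i^2}},\qquad B_I=\operatorname{span}\{b_i:i\in I\},$$
taking limits when $\kappa_i=\infty$. For $0\le k\le d-1$, the *flag measure* $\Gamma_k(X,\cdot)$ has density
$$c_k^X(x,u,U)=\gamma_{d,k}\sum_{|I|=k^*}K_I\,\langle U,B_I\rangle^2,\qquad \gamma_{d,k}=\binom{d-1}{k}\Big/O_{k^*},$$
with respect to $dU\,\mathcal H^{d-1}(d(x,u))$, where $(x,u)\in\operatorname{nor}X$ and $U\in G(u,k^*)$. Its marginal in $x$ is the curvature measure $C_k(X,\cdot)$. We also put $C_d(X,\cdot)=\mathcal L^d(X\cap\cdot)$. Two sets $X,Y$ *touch* if $(x,u)\in\operatorname{nor}X$ and $(x,-u)\in\operatorname{nor}Y$ for some $(x,u)$.

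**The integrand.** For $1\le k\le d-1$ and $0<\theta<\pi$ let
$$F_k(\theta)=\frac1{O_{d-1}}\frac{\theta}{\sin\theta}\int_0^1\Big(\frac{\sin((1-t)\theta)}{\sin\theta}\Big)^{k^*}\Big(\frac{\sin (t\theta)}{\sin\theta}\Big)^{k-1}dt .$$
The values at $0$ and $\pi$ will not matter. A *kernel* is a continuous function $\varphi_k(u,U,v,V)$, with $U\in G(u,k^*)$ and $V\in G(v,k-1)$, such that
$$\gamma_{d,k}\gamma_{d,d-k}\iint\langle A,U\rangle^2\varphi_k(u,U,v,V)\langle B,V\rangle^2\,dU\,dV=[A,u,B,v]^2\tag{1}$$
for all $A\in G(u,k^*)$ and $B\in G(v,k-1)$, and
$$|\varphi_k|\le \mathrm{const}\cdot\sin^2\angle(u,v).\tag{2}$$
Rataj [R] uses the solution of (1) found in [HRW13]. It satisfies (2), being a fixed linear combination of terms $[U',u,V',v]^2$. Our proof works for every kernel, and Lemma 5 proves independently that one exists.

**The measures.** For a compact set $W$ and a stationary random closed set $Z$, put
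$$\Omega_k(W,\cdot)=\Gamma_k(W,\mathbb R^d\times\cdot),\qquad \overline\Omega_k(Z,\cdot)=\mathbb E\,\Gamma_k(Z,Q\times\cdot),\qquad \overline V_k(Z)=\mathbb E\,C_k(Z,Q).$$
In the integrability conditions,
$$|\Omega_k|(W,\cdot)=|\Gamma_k|(W,\mathbb R^d\times\cdot),\qquad |\Omega_k|(Z,\cdot)=|\Gamma_k|(Z,Q\times\cdot),$$
and $|S_k|$ is the marginal of $|\Omega_k|$ on the sphere. So the variation is taken before projecting. This is how the proof in [R] uses these symbols, and Appendix B shows that the theorem is false if one projects first. As in [R], measurability of the random objects is part of the setting; see [Z84].

**Theorem 1** ([R, Theorem 1]). *Let $Z\subset\mathbb R^d$ be a stationary random closed set of locally positive reach, with $\mathbb E|C_k|(Z,\cdot)$ locally finite for $0\le k\le d$. Let $W$ be a compact set of positive reach that almost surely does not touch $Z$. Assume that, for $1\le k\le d-1$,*
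$$F_k(\angle(u,v))\,|\varphi_k(u,U,v,V)|\ \text{ is }\ \mathbb E|\Omega_k|(Z,\cdot)\otimes|\Omega_{d-k}|(W,\cdot)\text{-integrable}.\tag{3}$$
*Then $\chi(Z\cap W)$ is integrable and*
$$\begin{aligned}\mathbb E\chi(Z\cap W)={}&\overline V_0(Z)\mathcal L^d(W)+\overline V_d(Z)\chi(W)\\&+\sum_{k=1}^{d-1}\iint F_k(\angle(u,v))\,\varphi_k(u,U,v,V)\,\Omega_{d-k}(W,d(v,V))\,\overline\Omega_k(Z,d(u,U)).\end{aligned}$$
*Condition (3) follows from*
$$\mathbb E\iint\sin^{3-d}\angle(u,v)\,|S_k|(Z,du)\,|S_{d-k}|(W,dv)<\infty,\tag{4}$$
*and (4) holds if $\mathbb E|S_k|(Z,\cdot)$ has a bounded density on the sphere.*

### Earlier work and what is new

A version for the extended convex ring, with mixed functionals in place of flag measures, is [SW, Theorem 9.4.1]. The only proof of Theorem 1 that I know is Rataj's. It applies Fubini's theorem to two substantial results.

- **The translative formula** of Rataj and Zähle [RZ95], [RZ19, Chapter 6]. Its proof builds a joint normal bundle, shows that its parametrization is almost everywhere injective, orients it as a rectifiable current, and evaluates mixed curvature forms on it. See [HR] for an account and an extension to several sets. The Gauss–Bonnet theorem then turns curvature into $\chi$.
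- **The solution of (1)** by Hug, Rataj and Weil [HRW13, §§5–6], obtained by evaluating a family of integrals over Grassmannians. The flag representation was extended to several convex bodies in [HRW18].

The new contribution is the proof in Sections 2–4, which replaces both inputs.

- We compute $\chi$ directly as the degree of a map on an open subset of $\mathbb R^{2d}$. No currents, differential forms, joint normal bundle or curvature measures of the intersection occur.
- All mixed terms, with their signs, come from one Cauchy–Binet expansion.
- The kernel and its bound come from the fact that an injective endomorphism of a finite-dimensional space is invertible.

The translative formula of [RZ95] covers all curvature measures; we need and prove only the case of $\chi$. Counting normals with signs to obtain $\chi$ is an old idea. See Fu [Fu] for sets of positive reach, and Kashiwara's index theorem [K], of which Lemma 2 is an elementary analogue.

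Appendix A gives a short proof of the second theorem of [R], on Gaussian fields. Neither appendix is used in proving Theorem 1.

### Standard facts used

**(T1) Nearest points** [F59, Theorems 4.8, 4.10]. On an open neighbourhood $G_X$ of $X$, the nearest point map $\pi_X$ is well defined and locally Lipschitz, and
$$\nabla\tfrac12\operatorname{dist}(p,X)^2=p-\pi_X(p)\in\operatorname{Nor}(X,\pi_X(p)).$$
For each bounded set $R$ and all small $\rho>0$, we have $x+n\in G_X$ and $\pi_X(x+n)=x$ whenever $x\in X\cap R$, $n\in\operatorname{Nor}(X,x)$ and $|n|\le\rho$. The set $\operatorname{nor}X$ is closed. If two sets of locally positive reach do not touch, their intersection has locally positive reach.

**(T2) Normal coordinates** [Z86], [RZ19, Chapter 4]. The measure $\mathcal H^{d-1}$ is locally finite on $\operatorname{nor}X$. Write $p=x+ru$ with $(x,u)\in\operatorname{nor}X$, $x\in R$ and $0<r<\rho$. Then, almost everywhere,
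$$D\pi_X(p)u=0,\qquad D\pi_X(p)b_i=\frac{b_i}{1+r\kappa_i},\qquad dp=\prod_{i=1}^{d-1}\frac{1+r\kappa_i}{\sqrt{1+\kappa_i^2}}\;dr\,d\mathcal H^{d-1}.$$
These are the definition of the principal curvatures and the Jacobian in Steiner's formula.

**(T3) Degree** [FG], [F69, 3.2.5, 4.1.26], [M, §6]. We use the area formula and the basic properties of the Brouwer degree. If $D$ is bounded and open and $\Phi$ is Lipschitz on $\overline D$, then for almost every $\zeta\notin\Phi(\partial D)$ the degree $\deg(\Phi,D,\zeta)$ is the sum of $\operatorname{sgn}\det D\Phi$ over the preimages of $\zeta$. By the Poincaré–Hopf theorem, a continuous vector field pointing outward on the boundary of a compact $C^1$ domain $M$ has degree $\chi(M)$.

## 2. The Euler characteristic is a degree

In Sections 2 and 3, $X$ and $Y$ have locally positive reach and $Y$ is compact. We may assume that both are nonempty. For $(p,q)\in G_X\times G_Y$ write
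$$x=\pi_X(p),\quad n=p-x,\qquad y=\pi_Y(q),\quad m=q-y,$$
and define
$$\Phi(p,q)=(x-y,\;n+m).$$

**Lemma 2.** *Suppose that $X$ and $Y+z$ do not touch. Then $\Phi^{-1}(z,0)$ is the set $A=\{(a,a-z):a\in X\cap(Y+z)\}$, and*
$$\deg(\Phi,D,(z,0))=\chi(X\cap(Y+z))$$
*for every bounded open $D\supset A$ with $\overline D\subset G_X\times G_Y$.*

*Proof.* Translating $Y$, assume $z=0$. Since the sets do not touch, compactness gives $\eta>0$ such that $|x-y|\ge\eta$ whenever $(x,u)\in\operatorname{nor}X$ and $(y,-u)\in\operatorname{nor}Y$. Put
$$\Phi_t=(x-y+t(n-m),\;n+m).$$
At a zero of $\Phi_t$ we have $m=-n$. Either $n=0$, and the zero lies in $A$, or $n\ne0$, and $|x-y|\ge\eta$. So in the neighbourhood $\{|x-y|<\eta\}$ of $A$, every $\Phi_t$ vanishes exactly on $A$. In particular $\Phi^{-1}(0)=A$.

The function
$$f(p,q)=\tfrac12\big(\operatorname{dist}(p,X)^2+\operatorname{dist}(q,Y)^2+|p-q|^2\big)$$
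has compact sublevel sets $M_\varepsilon=\{f\le\varepsilon\}$, which shrink to $A$. Fix $\varepsilon>0$ with $M_\varepsilon\subset D\cap\{|x-y|<\eta\}$. There $\nabla f=(n+p-q,\;m-p+q)$, so
$$\Phi_{3/2}=L\circ\nabla f,\qquad\text{where } L(a,b)=\big(\tfrac12(a-b),\,a+b\big),\quad\det L=1 .$$
Hence $\nabla f\neq0$ on $M_\varepsilon\setminus A$, and $M_\varepsilon$ is a $C^1$ domain with $\nabla f$ pointing outward. Excision, the homotopy $\Phi_t$ and Poincaré–Hopf give
$$\deg(\Phi,D,0)=\deg(\nabla f,\{f<\varepsilon\},0)=\chi(M_\varepsilon).$$

The flow of $-\nabla f/|\nabla f|^2$ deformation retracts $M_\varepsilon$ onto $M_\delta$ for any $0<\delta<\varepsilon$. By (T1), $A$ has positive reach. So for small $\delta$ we can move each point of $M_\delta$ along a segment to its nearest point in $A$, continuously and within $M_\varepsilon$. Thus $\chi(M_\varepsilon)=\chi(A)=\chi(X\cap Y)$. ∎

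## 3. Integrating the degree

Let $\mathcal NX=\{(x,n):x\in X,\ n\in\operatorname{Nor}(X,x)\}$. Give it the measure $dx$ on the part $n=0$, and the measure $dr\,\mathcal H^{d-1}(d(x,u))$ on the part $n=ru$, $r>0$, $|u|=1$. Do the same for $Y$, writing $m=sv$ and marking its curvature data with a prime. Let $\lambda$ be the product measure on $\mathcal NX\times\mathcal NY$. Define
$$h_k(x,u,y,v)=\sum_{|I|=k^*}\ \sum_{|J|=k-1}K_IK'_J\,[B_I,u,B'_J,v]^2$$
and
$$\Delta=\begin{cases}\sum_{k=1}^{d-1}r^{k^*}s^{k-1}h_k,& n\ne0,\ m\neq0,\\ r^{d-1}K_{\{1,\dots,d-1\}},& n\ne0,\ m=0,\\ s^{d-1}K'_{\{1,\dots,d-1\}},& n=0,\ m\ne0,\\ 0,& n=m=0.\end{cases}$$
Note that $\Delta\,d\lambda$ is homogeneous of degree $d$ under dilations of $(n,m)$.

**Lemma 3.** *For $x$ in a bounded set and $|n|,|m|<\rho$ as in (T1), we have $\det D\Phi\;dp\,dq=\Delta\,d\lambda$.*

*Proof.* Almost everywhere on $X$ we have $D\pi_X=1$, since $\pi_X$ is the identity on $X$. Together with (T2), this shows that $P=D\pi_X(p)$ almost everywhere has an orthonormal eigenbasis $b_1,\dots,b_d$. Call the eigenvalues $a_i$, and use primes for $P'=D\pi_Y(q)$.

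For any invertible symmetric $P,P'$,
$$\det\begin{pmatrix}P&-P'\\1-P&1-P'\end{pmatrix}=\det P\,\det P'\,\det\Big(\sum_i\frac{1-a_i}{a_i}b_ib_i^T+\sum_j\frac{1-a'_j}{a'_j}b'_jb_j'^{\,T}\Big).$$
By Cauchy–Binet, the left side therefore equals
$$\sum_{\substack{I,J\subset\{1,\dots,d\}\\|I|+|J|=d}}w_Iw'_J\,[B_I,B'_J]^2,\qquad w_I=\prod_{i\in I}(1-a_i)\prod_{i\notin I}a_i .\tag{5}$$
This identity is polynomial in the eigenvalues, so it also holds for singular $P,P'$. Thus (5) is $\det D\Phi$.

If $p\in X$, then $w_\emptyset=1$ and all other $w_I$ vanish. If $p=x+ru$, take $b_d=u$, so that $a_d=0$. Then only index sets containing $d$ contribute, and (T2) gives
$$w_{I\cup\{d\}}\,dp=r^{|I|}K_I\,dr\,d\mathcal H^{d-1},\qquad I\subset\{1,\dots,d-1\}.$$
The same holds for $q$. Substituting in (5) gives the four cases of $\Delta$. ∎

Below, $F_k$ stands for $F_k(\angle(u,v))$, and integrals of $h_k$ are over $\operatorname{nor}X\times\operatorname{nor}Y$ with respect to $\mathcal H^{d-1}\otimes\mathcal H^{d-1}$.

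**Proposition 4.** *Suppose that $X$ and $Y+z$ do not touch for almost every $z$, and that $\iint\mathbf 1_Q(x-y)F_k|h_k|<\infty$ for $1\le k\le d-1$. Then, for every measurable $g$ with $|g|\le\mathbf 1_Q$,*
$$\begin{aligned}\int g(z)\chi(X\cap(Y+z))\,dz={}&\int_Y\!\int g(x-y)\,C_0(X,dx)\,dy+\int\!\int_Xg(x-y)\,dx\,C_0(Y,dy)\\&+\sum_{k=1}^{d-1}\iint g(x-y)F_kh_k .\end{aligned}\tag{6}$$

*Proof.* **The right side.** Let $\theta=\angle(u,v)\in(0,\pi)$; for $\theta\in\{0,\pi\}$ all $h_k$ vanish. In the plane of $u$ and $v$, let $ru+sv$ have length $\ell$ and make the angle $t\theta$ with $u$. Then
$$r=\ell\,\frac{\sin((1-t)\theta)}{\sin\theta},\qquad s=\ell\,\frac{\sin (t\theta)}{\sin\theta},\qquad \sin\theta\,dr\,ds=\theta\,\ell\,d\ell\,dt .$$
Consequently
$$\iint_{r,s>0,\ |ru+sv|<1}r^{k^*}s^{k-1}\,dr\,ds=\omega_dF_k(\theta).$$
Also $\int_0^1r^{d-1}dr=\omega_d\gamma_{d,0}$. So $\omega_d$ times the right side of (6) equals
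$$\int_{|n+m|<1}g(x-y)\,\Delta\,d\lambda .\tag{7}$$
This integral converges absolutely, by the hypothesis and because $|K_I|,|K'_J|\le1$.

**The left side.** Take an open ball $R\supset\overline Q+Y$, and take $\rho$ as in (T1) for both $X\cap\overline R$ and $Y$. The open set
$$D=\{(p,q):x\in R,\ |n|<\rho,\ |m|<\rho\}$$
has compact closure in $G_X\times G_Y$. Let $N(z,w)$ be the number of preimages of $(z,w)$ under $\Phi$ in $D$. Let $\widetilde N(z,w)$ be their number counted with the sign of $\det D\Phi$. The area formula, Lemma 3 and homogeneity give, for $j=1,2,\dots$,
$$\int_Q\int_{|w|<1}g(z)\,\widetilde N(z,w/j)\,dw\,dz=\int_{|n+m|<1,\ |n|,|m|<j\rho}g(x-y)\,\Delta\,d\lambda .\tag{8}$$
The same identity holds with $\mathbf 1_Q,N,|\Delta|$ in place of $g,\widetilde N,\Delta$.

For $z\in Q$, rescaling shows that $N(z,w/j)$ counts the points of $\mathcal NX\times\mathcal NY$ with $x-y=z$, $n+m=w$ and $|n|,|m|<j\rho$. So it increases with $j$. Its limit is integrable by the unsigned form of (8), and it dominates $|\widetilde N(z,w/j)|$.

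By (T3), local constancy of the degree and Lemma 2, for almost every $(z,w)$ with $z\in Q$ we have
$$\widetilde N(z,w/j)=\deg(\Phi,D,(z,w/j))=\chi(X\cap(Y+z))$$
for all large $j$. Dominated convergence in (8) shows that (7) is $\omega_d$ times the left side of (6). ∎

Taking $X=\mathbb R^d$ in (6) gives the Gauss–Bonnet formula $C_0(Y,\mathbb R^d)=\chi(Y)$.

## 4. The kernel and the proof of Theorem 1

**Lemma 5.** *A kernel $\varphi_k$ exists.*

*Proof.* Let $E_u$ be the span of the functions $\langle A,\cdot\rangle^2$ on $G(u,k^*)$, where $A\in G(u,k^*)$. These are quadratic forms in the Plücker coordinates, so $E_u$ is finite-dimensional. The operator
$$(T_uf)(A)=\int\langle A,U\rangle^2f(U)\,dU$$
maps $E_u$ to itself. If $T_uf=0$, then $f$ is orthogonal in $L^2$ to a spanning set of $E_u$, so $f=0$. Hence $T_u$ is invertible on $E_u$. Define $E'_v$ and $T'_v$ in the same way on $G(v,k-1)$.

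Let $\psi(A,B)=[A,u,B,v]^2$. For fixed $B$, this function is either zero or a multiple of $\langle A,C\rangle^2$, where $C=\operatorname{span}(u,B,v)^\perp\in G(u,k^*)$. The same holds with the roles of $A$ and $B$ exchanged. So $\psi\in E_u\otimes E'_v$, and
$$\varphi_k(u,\cdot,v,\cdot)=(\gamma_{d,k}\gamma_{d,d-k})^{-1}\,(T_u\otimes T'_v)^{-1}\psi$$
satisfies (1).

Rotations, which can locally be chosen to depend smoothly on $u$ and $v$, identify all the operators $T_u\otimes T'_v$ with a single one. So $\varphi_k$ is smooth, and $|\varphi_k|\le\mathrm{const}\cdot\max\psi$ with a constant independent of $u,v$. Finally $\psi\le\sin^2\angle(u,v)$ by Hadamard's inequality, which gives (2). ∎

**Proof of Theorem 1.** Take $X=Z$ and $Y=W$. In (1) put $A=B_I$ and $B=B'_J$, multiply by $K_IK'_J$, and sum. This gives
$$h_k=\iint c_k^Z(x,u,U)\,\varphi_k(u,U,v,V)\,c_{d-k}^W(y,v,V)\,dU\,dV.\tag{9}$$
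By stationarity, the laws of $\Gamma_k(Z,(Q+y)\times\cdot)$ and $|\Gamma_k|(Z,(Q+y)\times\cdot)$ do not depend on $y$. So (9), Tonelli's theorem and (3) give
$$\mathbb E\iint\mathbf 1_Q(x-y)F_k|h_k|\le\iint F_k|\varphi_k|\;d|\Omega_{d-k}|(W,\cdot)\;d\,\mathbb E|\Omega_k|(Z,\cdot)<\infty.\tag{10}$$
Fubini's theorem then gives
$$\mathbb E\iint\mathbf 1_Q(x-y)F_kh_k=\iint F_k\varphi_k\;d\Omega_{d-k}(W,\cdot)\;d\overline\Omega_k(Z,\cdot).\tag{11}$$

Again by stationarity, for each $z$ the sets $Z$ and $W+z$ almost surely do not touch, and $\chi(Z\cap(W+z))$ has the law of $\chi(Z\cap W)$. By Fubini and (10), Proposition 4 applies almost surely.

First take $g(z)=\mathbf 1_Q(z)\operatorname{sgn}\chi(Z\cap(W+z))$ in (6), and bound the right side using $|g|\le\mathbf 1_Q$. This yields
$$\mathbb E|\chi(Z\cap W)|\le\mathbb E|C_0|(Z,Q)\,\mathcal L^d(W)+|C_0|(W,\mathbb R^d)+\sum_{k=1}^{d-1}\mathbb E\iint\mathbf 1_Q(x-y)F_k|h_k|<\infty .$$
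Now take $g=\mathbf 1_Q$ in (6) and take expectations. The left side becomes $\mathbb E\chi(Z\cap W)$. The first two terms on the right become $\overline V_0(Z)\mathcal L^d(W)$ and $\overline V_d(Z)\chi(W)$. The others are given by (11). This proves the formula.

The definition of $F_k$ gives $F_k(\theta)\le\pi O_{d-1}^{-1}\sin^{1-d}\theta$. With (2) we get $F_k|\varphi_k|\le\mathrm{const}\cdot\sin^{3-d}\theta$, so (4) implies (3). The last assertion follows from
$$\int_{S^{d-1}}\sin^{3-d}\angle(u,v)\,\mathcal H^{d-1}(du)=O_{d-2}\int_0^\pi\sin\theta\,d\theta<\infty$$
and the finiteness of $|S_{d-k}|(W,\cdot)$. ∎

## Appendix A. Gaussian excursion sets

For a symmetric matrix $S$, let $S[U]$ be the determinant of its compression to the subspace $U$. Define the Hermite polynomials by $e^{st-s^2/2}=\sum_jH_j(t)s^j/j!$, and put
$$\beta_{d,k}=\frac{\Gamma(\frac{k+1}2)\Gamma(\frac{d-k+1}2)}{\Gamma(\frac{d+1}2)\Gamma(\frac12)}.$$

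**Theorem 6** ([R, Theorem 2]). *Let $\xi$ be a centred stationary Gaussian field with $C^{1,1}$ paths and variance $\sigma^2$, and let $\Lambda=\operatorname{Cov}\nabla\xi(0)$ be nonsingular. Each $\alpha\in\mathbb R$ is almost surely a regular value of $\xi$. For $0\le k\le d-1$, the measure $\overline\Omega_k(\{\xi\ge\alpha\},\cdot)$ has density*
$$\frac{(2\pi)^{(k-d-1)/2}\,e^{-\alpha^2/(2\sigma^2)}}{\beta_{d,k}\,O_{d-1}\,\sigma^{d-k}\sqrt{\det\Lambda}}\;H_{k^*}\Big(\frac\alpha\sigma\Big)\,(u^T\Lambda^{-1}u)^{-k/2-1}\,\Lambda[U]$$
*with respect to $dU\,\mathcal H^{d-1}(du)$.*

The statement in [R] names the normalized reference measure. The last display of its proof has the normalization used here.

*Proof.* By scaling, assume $\sigma=1$. Let $C$ be the covariance function, $\tau=\xi(0)$, and $\phi$ the standard normal density. By Rademacher's theorem and stationarity, $\nabla^2\xi(0)$ exists almost surely. The difference quotients are Gaussian, so they also converge in $L^2$, and $C$ is of class $C^4$. Differentiating $C$ shows that:

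- $\nabla\xi(0)$ is independent of $(\tau,\nabla^2\xi(0))$;
- $\mathbb E[\tau\nabla^2\xi(0)]=-\Lambda$;
- $\mathbb E[\xi_{ij}(0)\xi_{lm}(0)]$ is symmetric in all four indices.

*Regularity* (Bulinskaya's argument). Suppose that $(\xi-\alpha,\nabla\xi)$ is $L$-Lipschitz on $Q$ and vanishes somewhere in $Q$. Then its norm is at most $L\sqrt d/N$ at one of $N^d$ grid points. This has probability $O(N^dN^{-d-1})$. Let $N\to\infty$, then $L\to\infty$, and use stationarity.

*Rice's formula at every level* (see [AAL] for general results of this kind). Write $j_\xi=(\nabla\xi,\nabla^2\xi)$. For Borel $B$ and Borel $G\ge0$ we claim
$$\mathbb E\int_{B\cap\{\xi=\alpha\}}G(j_\xi)\,d\mathcal H^{d-1}=\mathcal L^d(B)\,\phi(\alpha)\,\mathbb E\big[\,|\nabla\xi(0)|\,G(j_\xi(0))\;\big|\;\tau=\alpha\big].\tag{12}$$
By stationarity we may take $B$ inside a small ball about $0$ on which $C>1/2$. Write $\xi=\eta+\tau C$, with $\eta$ independent of $\tau$. On this ball $\{\xi=\alpha\}=\{h=\tau\}$, where $h=(\alpha-\eta)/C$.

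Condition on $\eta$ and apply the coarea formula to $h$. It shows that almost surely $j_\xi$ exists $\mathcal H^{d-1}$-almost everywhere on the level set, and that the left side of (12) is
$$\int_B\mathbb E\Big[\,|\nabla\eta+h\nabla C|\;G(j_\eta+h\,j_C)\,\frac{\phi(h)}{C}\Big](x)\,dx .$$
Here $\phi(h(x))/C(x)$ is the conditional density of $\xi(x)$ at $\alpha$, given $\eta$. By Bayes' formula, the law of $(j_\eta+hj_C)(x)$ weighted by this density is $\phi(\alpha)$ times the law of $j_\xi(x)$ given $\xi(x)=\alpha$. Both measures are weakly continuous in $\alpha$, so they agree for every $\alpha$. This proves (12).

*The Hessian.* Fix $U$ of dimension $k^*$, and let $S$ and $\Lambda_U$ be the compressions of $-\nabla^2\xi(0)$ and $\Lambda$ to $U$. Every minor of $S$ of positive order has mean zero. Indeed, in Wick's expansion, exchanging the column indices of two paired entries preserves their covariance and reverses the sign; this cancellation is the one used in [AT, §11.6]. Weighting by $e^{s\tau-s^2/2}$ shifts $S$ by $s\Lambda_U$, so
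$$\mathbb E\big[e^{s\tau-s^2/2}\det S\big]=\mathbb E\det(S+s\Lambda_U)=s^{k^*}\Lambda[U].$$
Comparing Hermite coefficients shows that the polynomial $\mathbb E[\det S\mid\tau=\alpha]$ equals $H_{k^*}(\alpha)\Lambda[U]$.

*Conclusion.* The excursion set has outer normal $u=-\nabla\xi/|\nabla\xi|$. Its Weingarten map is the compression of $-\nabla^2\xi/|\nabla\xi|$ to $u^\perp$. By the area formula and Cauchy–Binet, $\Gamma_k$ has density $\gamma_{d,k}|\nabla\xi|^{-k^*}(-\nabla^2\xi)[U]$ with respect to $dU$ and surface measure on $\{\xi=\alpha\}$.

Apply (12), use independence, and write $\nabla\xi(0)=-ru$. All integrals converge absolutely, and the density of $\overline\Omega_k$ is
$$\frac{\gamma_{d,k}\,\phi(\alpha)H_{k^*}(\alpha)\Lambda[U]}{(2\pi)^{d/2}\sqrt{\det\Lambda}}\int_0^\infty r^{k+1}e^{-r^2u^T\Lambda^{-1}u/2}\,dr .$$
The integral equals $2^{k/2}\Gamma(\frac k2+1)(u^T\Lambda^{-1}u)^{-k/2-1}$. The duplication formula gives $\gamma_{d,k}\Gamma(\frac k2+1)=\pi^{k/2}/(\beta_{d,k}O_{d-1})$, and the result follows. ∎

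## Appendix B. The variation must be taken before projecting

Suppose that (3) and (4) were read with the total variations of the projected measures $\Omega_j(W,\cdot)$ and $S_j(W,\cdot)$, where $S_j$ is the marginal of $\Omega_j$ on the sphere. The following example in $\mathbb R^5=\mathbb R^4\times\mathbb R$ shows that Theorem 1 would then be false.

Let $D_0\subset\mathbb R^4\times\{0\}$ be the centred closed disc of radius $3$, and let $Z$ be a uniform random shift of $D_0+10\mathbb Z^5$. The flag measures of $Z$ are nonnegative, so there is no ambiguity for $Z$.

Put $\varepsilon_i=c\,i^{-1/2}$. For small $c>0$ there are disjoint balls $B(a_i,\varepsilon_i)$ in $\{x\in\mathbb R^4:|x|<\frac12,\ x_1>0\}$, because $\sum\varepsilon_i^4<\infty$. Define
$$f_0(x)=\sum_i\varepsilon_i^2\Big(1-\frac{|x-a_i|^2}{\varepsilon_i^2}\Big)_+^3,\qquad f(x)=f_0(x)-f_0(-x),$$
$$W=\{(x,t):|x|\le1,\ -1\le t\le f(x)\}.$$
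Since $f$ is $C^{1,1}$ and vanishes for $|x|\ge\frac12$, the set $W$ has positive reach.

*Touching has probability zero.* Let $e$ be the vertical unit vector. For $u\ne\pm e$, the point of $D_0$ with normal $u$ depends smoothly on $u$. The corresponding touching translations therefore lie in a locally Lipschitz image of part of the four-dimensional set $\operatorname{nor}W$. For $u=\pm e$ they lie in countably many horizontal hyperplanes.

*The modified conditions hold.* Write $s(v)=\sin\angle(v,e)$. The measure $S_k(D_0,\cdot)$ has density $\mathrm{const}\cdot s^{-k}$ for $k\le3$, and is carried by $\pm e$ for $k=4$. The usual estimate for convolutions of powers in dimension four shows that
$$p_k(v)=\int\sin^{-2}\angle(u,v)\,S_k(D_0,du)$$
is $O(1)$, $O(1+|\log s|)$, $O(s^{-1})$ and $O(s^{-2})$ for $k=1,2,3,4$ respectively. It suffices to show that $p_k$ is integrable for the variation of $\Omega_{5-k}(W,\cdot)$. This is clear for $k=1$. For $k\ge2$, split $W$'s measure into two parts.

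- The part not carried by the graph of $f$ over $\{|x|<1\}$ comes from a convex cylinder. Its marginal on the sphere has a density $O(s^{k-5})$, plus a finite measure on the equator. So $p_k$ is integrable for it.
- On the graph, the points over $x$ and $-x$ have equal normals and opposite curvatures. Their contributions to $\Omega_1$ and $\Omega_3$ cancel. The contribution to $\Omega_2$ integrates $s^{-1}$ absolutely, because
$$\int_{\nabla f\ne0}\frac{|\nabla^2f|^2}{|\nabla f|}\,dx=\mathrm{const}\cdot\sum_i\varepsilon_i^3<\infty .$$

*The conclusion fails.* For $z=(z',t)$ with $|z'|<1$ and $0<t<1$, we have $\chi((D_0+z)\cap W)=\#\{i:\varepsilon_i^2\ge t\}$. The integral of this over $t$ is $\sum\varepsilon_i^2=\infty$. So the positive part of $\chi(Z\cap W)$ has infinite mean, while the right side of the formula is finite.
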